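\documentclass{amsart}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[Theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\O}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Threefolds with one apparent double point]
{A short proof of the classification of threefolds with one apparent double point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciliberto, Mella and Russo classified the smooth threefolds in $\Proj^7$
with exactly one secant line through the general point. We give a short
proof of their theorem. The secant bundle of such a threefold has a
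birational morphism onto $\Proj^7$, so the powers of its tautological line
bundle have the same cohomology as on $\Proj^7$. Three of these powers,
together with Riemann--Roch and the double point formula, bound the degree
by $8$.
\end{abstract}

\maketitle

\section*{Introduction}

A smooth, irreducible, projective variety $X\subset\Proj^{2n+1}$ of
dimension $n$ has {\it one apparent double point}, or is an
{\it OADP}-variety, if the general point of $\Proj^{2n+1}$ lies on exactly
one secant line of $X$. The twisted cubic is the only such curve. The
surfaces are the quartic rational normal scrolls and the quintic del Pezzo
surfaces, by work of Severi \cite{Se} completed by Russo \cite{Ru}. Edge
\cite{Edge} found two series of examples in all dimensions, and Alzati and
Russo \cite{AR} showed that a certain threefold of degree $8$ is another
one.

The main theorem of Ciliberto, Mella and Russo \cite{CMR} says that in
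dimension three there is nothing else: an {\it OADP} $3$-fold is a
rational normal scroll of degree $5$, an Edge variety of degree $6$ or $7$,
or a scroll in lines over $\Proj^2$ of degree $8$ (see Theorem
\ref{Th:classification} below). The hard part is to bound the degree $d$.
In \cite[\S\S 3--6]{CMR} this is done by degenerating a general projection
to an internal one, and then determining the intersection of $X$ with a
general tangent space. That step uses the theory of foci, Zak's theorem on
tangencies, results on dual varieties and on families of plane curves, and
a discussion of the possible configurations of lines, conics and plane
cubics. It gives $d\leq 9$, and adjunction theory then rules out $d=9$. A
second route, through the list of threefolds with a rational hyperplane
section, is outlined in \cite[\S 4]{CMR} and relies on much of the same
material. The later papers \cite{CR} and \cite{Ce} extend the study of
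tangential projections to singular varieties.

The proof given here uses none of that analysis, and no result of
\cite{CMR}. The secant lines of $X$ form a $\Proj^1$-bundle $P$ over the
Hilbert scheme of two points of $X$. The {\it OADP} condition says that the
natural morphism $P\to\Proj^7$ is birational. Since both varieties are
smooth, pulling back a line bundle does not change its cohomology. Let $H$
be the hyperplane class, let $g$ be the sectional genus and set $A=K_X+2H$.
From $\O(1)$ and $\O(-2)$ we get $d=g+5$, and from $\O(-4)$ we get the
isomorphism
$$\Sym^2H^0(X,A)\simeq H^0(X,2A),$$
which is the key point. By Riemann--Roch it forces $A^2H$ to grow
quadratically with $g$. The double point formula and the Lefschetz theorem,
on the other hand, bound $A^2H$ linearly in $g$. This gives $g\leq 3$,
apart from two numerical cases which are excluded in a few lines each.

The bundle $P$ goes back to Schwarzenberger \cite{Sc} and Bertram
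\cite{Be}. It is the standard tool for computing the cohomology, the
singularities and the Hilbert polynomial of the secant variety of a
sufficiently positive embedding (see \cite{CS}, \cite{CLPS}, \cite{CP}),
and the formulas in Lemma \ref{hilb} are well known in that context. We
use it in the opposite direction: the secant variety is known, and we
deduce restrictions on $X$. The closest precedent we know for this is in
\cite[\S 1]{CMR}, where the vanishing of $H^i(X,\O_X)$ is deduced from the
rationality of the symmetric square. Once the degree is bounded we identify
the varieties by means of the adjunction map, as is done in \cite{Io} and
\cite[\S 7]{CMR}.

In \S\ref{definitions} we fix the notation and state the classical results
we need. In \S\ref{examples} we describe the threefolds which occur. The
cohomological computation is in \S\ref{secant}, and the bound $d\leq 8$ is
in \S\ref{degree}. A known fact from adjunction theory, used on the way, is
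proved in \S\ref{lemmata}. In \S\ref{classification} we complete the
classification.

\section{Preliminaries}\label{definitions}

We work over $\C$. Projective bundles parametrize quotients of rank one. We
write $e(\cdot)$ for the topological Euler characteristic, and we call a
sheaf {\it acyclic} if all its cohomology groups, including $H^0$, vanish.

Let $X\subset\Proj^7$ be a smooth, irreducible, non-degenerate $3$-fold. We
denote by $\nu(X)$ the number of secant lines through a general point of
$\Proj^7$, so that $X$ is an {\it OADP} $3$-fold when $\nu(X)=1$. Let $H$ be
the hyperplane class, $K$ the canonical class, $c_2=c_2(X)$, and let $g$ be
the genus of a smooth curve section. We set
$$d=H^3,\qquad A=K+2H,\qquad a=A^2H,\qquad b=A^3.$$
By adjunction, $AH^2=2g-2$.

We freely use Bertini's theorem, Serre duality, Kodaira vanishing, the
Hodge index theorem, the Lefschetz hyperplane theorem and Noether's
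formula. We also use the following classical results.

\begin{itemize}
\item[i)] If $\beta:P\to Q$ is a birational morphism of smooth projective
varieties, then $\beta_*\O_P=\O_Q$ and $R^i\beta_*\O_P=0$ for $i>0$
(see \cite{Hi}).
\item[ii)] {\it Riemann--Roch.} One has $Kc_2=-24\chi(\O_X)$ and, for every
divisor $D$ on $X$,
$$\chi(D)=\tfrac16D^3-\tfrac14KD^2+\tfrac1{12}(K^2+c_2)D+\chi(\O_X).$$
\item[iii)] {\it The double point formula} for a general projection
$X\to\Proj^6$ (see \cite[Theorem 9.3]{Fu}). The number $d^2-2\nu(X)$ is the
degree of the zero-dimensional part of $(1+H)^7c(T_X)^{-1}$, that is,
$$2\nu(X)=d^2-35d-21KH^2-7(K^2-c_2)H-K^3+2Kc_2+e(X).$$
\item[iv)] If $d=5$, then $X$ has minimal degree and is a rational normal
scroll (see \cite{EH}).
\item[v)] If $d=6$ and $K=-2H$, then $X$ is isomorphic to
$\Proj^1\times\Proj^1\times\Proj^1$ or to $\Proj(T_{\Proj^2})$ (see
\cite{Is}, \cite[(8.11)]{Fj}).
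\end{itemize}

\section{Examples of {\it OADP} 3-folds}\label{examples}

We only need the definitions of the examples, which are those of
\cite[\S 2]{CMR}. All of them are known to have one apparent double point
(see also Remark \ref{converse}).

\begin{ex}\label{scrolls} ({\it Scrolls}). The smooth rational normal
scrolls of dimension $3$ in $\Proj^7$ are $S(1^2,3)$ and $S(1,2^2)$. They
are the tautological embeddings of $\Proj(\O(1)^{2}\oplus\O(3))$ and
$\Proj(\O(1)\oplus\O(2)^{2})$ over $\Proj^1$, and have degree $5$.
\end{ex}

\begin{ex}\label{edgevarieties} ({\it Edge varieties}). These are the
smooth divisors of type $(0,2)$ or $(1,2)$ on the Segre variety
$\Proj^1\times\Proj^3\subset\Proj^7$, of degree $6$ and $7$ respectively.
The first one is the Segre embedding of
$\Proj^1\times\Proj^1\times\Proj^1$.
\end{ex}

\begin{ex}\label{degree8} ({\it Scrolls in lines of degree $8$}). These are
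the tautological embeddings $\Proj(\F)\subset\Proj^7$, where $\F$ is a very
ample vector bundle of rank $2$ on $\Proj^2$ which fits in an exact
sequence
\begin{equation}\label{sequence}
0\to\O_{\Proj^2}\to\F\to\I_Z(4)\to 0,
\end{equation}
and $Z$ consists of $8$ distinct points, no $4$ on a line and no $7$ on a
conic.
\end{ex}

\section{Cohomology of the secant bundle}\label{secant}

Let $Y$ be the blow-up of $X\times X$ along the diagonal, with exceptional
divisor $E$ and projections $p_1,p_2:Y\to X$. The quotient of $Y$ by the
involution exchanging the factors is the Hilbert scheme $M$ of subschemes
of length two of $X$, a smooth projective variety of dimension $6$. The
double cover $q:Y\to M$ is ramified along $E$. Its branch divisor
$E'\simeq E$ is a $\Proj^2$-bundle over $X$ and has class $2\delta$, where
$q^*\delta=E$.

A divisor $D$ on $X$ defines two objects on $M$. One is the vector bundle
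$D^{[2]}=q_*p_1^*\O_X(D)$ of rank two, whose fibre at a subscheme $\xi$ is
$H^0(\xi,\O_\xi(D))$. The other is the divisor class $D^{(2)}$ obtained by
descending $p_1^*D+p_2^*D$, with its natural action of the involution.

\begin{Lemma}\label{hilb} For divisors $D,D'$ on $X$ one has:
\begin{itemize}
\item[i)] $H^*(M,D^{[2]}\otimes\O_M(D'^{(2)}))\simeq
H^*(X,D+D')\otimes H^*(X,D')$,
\item[ii)] $H^0(M,D^{(2)})\simeq\Sym^2H^0(X,D)$, and restriction to $E'$ is
the multiplication map $\Sym^2H^0(X,D)\to H^0(X,2D)$,
\item[iii)] $\det D^{[2]}=D^{(2)}-\delta$ and $K_M=K^{(2)}+\delta$.
\end{itemize}
\end{Lemma}

\begin{proof} By the projection formula, the left hand side of $(i)$ is the
cohomology of $p_1^*(D+D')+p_2^*D'$ on $Y$. It can be computed on
$X\times X$, by the K\"unneth formula. The sections of $D^{(2)}$ are the
invariant sections of $p_1^*D+p_2^*D$, and restricting to $E'$ amounts to
restricting to the diagonal. This gives $(ii)$.

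The map $q^*$ is injective on Picard groups. Indeed, if $q^*L$ is trivial,
the involution acts on a trivializing section by a sign. The sign is $+1$,
as one sees at a point of $E$, so the section descends. Hence we may check
$(iii)$ on $Y$. The evaluation map
$q^*D^{[2]}\to p_1^*\O_X(D)\oplus p_2^*\O_X(D)$ is injective and its cokernel
is a line bundle on $E$, which gives the first formula. The second follows
from $q^*K_M+E=K_Y=p_1^*K+p_2^*K+2E$.
\end{proof}

Set $\E=H^{[2]}$. The {\it secant bundle} of $X$ is
$\pi:P=\Proj(\E)\to M$, and we denote its tautological class by $h$. The
linear forms on $\Proj^7$ generate $\E$, so they define a morphism
$$\beta:P\to\Proj^7,\qquad \beta^*\O(1)=\O_P(h),$$
which maps the fibre over $\xi$ isomorphically onto the line spanned by
$\xi$. A general secant line is not trisecant, so $\beta$ has degree
$\nu(X)$. By Lemma \ref{hilb} $(iii)$,
\begin{equation}\label{canonical}
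K_P=-2h+\pi^*(K_M+\det\E)=-2h+\pi^*(K+H)^{(2)}.
\end{equation}

\begin{Theorem}\label{vanishing} Let $X\subset\Proj^7$ be an {\it OADP}
$3$-fold. Then:
\begin{itemize}
\item[i)] $h^0(X,H)=8$, and $H^i(X,\O_X)=H^i(X,H)=0$ for $i>0$,
\item[ii)] $\O_X(K+H)$ is acyclic,
\item[iii)] the multiplication map $\Sym^2H^0(X,A)\to H^0(X,2A)$ is an
isomorphism.
\end{itemize}
\end{Theorem}

\begin{proof} Since $\beta$ is birational,
$H^*(P,kh)\simeq H^*(\Proj^7,\O(k))$ for every integer $k$. For $k=1$,
Lemma \ref{hilb} $(i)$ gives
$$H^*(\Proj^7,\O(1))\simeq H^*(M,\E)\simeq H^*(X,H)\otimes H^*(X,\O_X),$$
which proves $(i)$.

The bundles $\O_P(-2h)$ and $\O_P(-4h)$ are acyclic. By Serre duality, so
are $\O_P(K_P+2h)$ and $\O_P(K_P+4h)$. Set $N=\O_M((K+H)^{(2)})$. Pushing
down to $M$ and using (\ref{canonical}), we find that
$$N\quad\text{and}\quad N\otimes\Sym^2\E\quad\text{are acyclic.}$$
In particular $\Sym^2H^0(X,K+H)=H^0(M,N)=0$. Together with Kodaira
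vanishing, this proves $(ii)$.

The multiplication map $\Sym^2\E\to(2H)^{[2]}$ is surjective, because
$\O_\xi(H)\simeq\O_\xi$ for every $\xi\in M$. Its kernel is a line bundle, of
class $3\det\E-\det(2H)^{[2]}=H^{(2)}-2\delta$. Tensoring with $N$ we get
$$0\to\O_M(A^{(2)}-E')\to N\otimes\Sym^2\E\to N\otimes(2H)^{[2]}\to 0.$$
The middle term is acyclic. The cohomology of the last term is
$H^*(X,K+3H)\otimes H^*(X,K+H)$, which vanishes by $(ii)$. Hence the first
term is acyclic, and restriction to $E'$ is an isomorphism on the sections
of $A^{(2)}$. By Lemma \ref{hilb} $(ii)$, this is assertion $(iii)$.
\end{proof}

\begin{remark} The same argument proves Severi's theorem. For an {\it OADP}
surface $X\subset\Proj^5$ one has
$K_P+2h=\pi^*((K+H)^{(2)}-\delta)$, whose space of sections is
$\bigwedge^2H^0(X,K+H)$. So $h^0(X,K+H)\leq 1$. The analogue of $(i)$ gives
$g=h^0(X,K+H)$ and $d=g+4$. Thus $X$ has minimal degree or is a quintic del
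Pezzo surface, and the Veronese surface is excluded because its secant
lines do not fill $\Proj^5$.
\end{remark}

\section{The degree of {\it OADP} 3-folds}\label{degree}

In this section $X\subset\Proj^7$ is an {\it OADP} $3$-fold. Our aim is the
following bound.

\begin{Theorem}\label{gradoOADP} One has $d=g+5$ and $g\leq 3$.
\end{Theorem}

By Theorem \ref{vanishing} and Serre duality,
\begin{equation}\label{chi}
\chi(\O_X)=1,\qquad\chi(H)=8,\qquad\chi(-H)=0.
\end{equation}

\begin{Lemma}\label{curve} One has $d=g+5$ and $h^0(X,A)=g$. If $g\geq 1$,
then $|A|$ is base point free.
\end{Lemma}

\begin{proof} Let $C$ be any smooth curve cut out on $X$ by two
hyperplanes. The Koszul resolution of $\O_C$ gives
$$d+1-g=\chi(\O_C(H))=\chi(H)-2\chi(\O_X)+\chi(-H)=6.$$
It also gives the exact sequence
$$0\to\O_X(K)\to\O_X(K+H)^{\oplus2}\to\I_C(A)\to 0.$$
By Theorem \ref{vanishing}, $H^i(X,\I_C(A))\simeq H^{i+1}(X,K)=0$ for
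$i=0,1$. So the restriction $H^0(X,A)\to H^0(C,K_C)$ is an isomorphism. By
Bertini's theorem every point of $X$ lies on such a curve $C$, and $|K_C|$
has no base points if $g\geq1$.
\end{proof}

\begin{Lemma}\label{quadratic} If $g\geq1$, then $a\geq0$, $b\geq 0$, and
$$2a+b=(g-1)(g-2),\qquad (2g-2)\,b\leq a^2.$$
\end{Lemma}

\begin{proof} The divisor $A$ is nef, so $a,b\geq0$. Both $A-K$ and $2A-K$
are ample. Hence Kodaira vanishing, Lemma \ref{curve} and Theorem
\ref{vanishing} $(iii)$ give $\chi(A)=g$ and $\chi(2A)=g(g+1)/2$. By
Riemann--Roch,
$$\frac{(g-1)(g-2)}2=\chi(2A)-2\chi(A)+\chi(\O_X)=A^3-\frac{KA^2}2
=a+\frac b2.$$
The last inequality is trivial if $b=0$. If $b>0$, it is the Hodge index
theorem for the restrictions of $A$ and $H$ to a general member of $|A|$.
\end{proof}

\begin{Lemma}\label{linear} If $g\geq 1$, then
$$e(X)=12+6a-4g,\qquad 4a\leq 5g-4.$$
\end{Lemma}

\begin{proof} From $K=A-2H$, $AH^2=2g-2$ and $d=g+5$ we get
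$$KH^2=-12,\qquad K^2H=a-4g+28,\qquad K^3=b-6a+16g-64.$$
By Riemann--Roch and (\ref{chi}), $Kc_2=-24$ and
$8=\chi(H)-\chi(-H)=\frac13d+\frac16(K^2+c_2)H$. So $(K^2+c_2)H=38-2g$, and
$(K^2-c_2)H=2a-6g+18$. The double point formula becomes
\begin{equation}\label{double}
2\nu(X)=e(X)+g^2+g-8-8a-b.
\end{equation}
Substituting $\nu(X)=1$ and $b=(g-1)(g-2)-2a$ gives the value of $e(X)$.

Let $S$ be a smooth hyperplane section. Then
$\chi(\O_S)=\chi(\O_X)-\chi(-H)=1$ and $K_S^2=(A-H)^2H=a-3g+9$, so
$e(S)=3g+3-a$ by Noether's formula. Since $h^1(X,\O_X)=0$, the Lefschetz
theorem gives $b_1(S)=b_1(X)=0$ and $b_2(X)\leq b_2(S)$. Therefore
$$12+6a-4g=e(X)\leq 2+2b_2(S)=2e(S)-2=6g+4-2a,$$
which is the required inequality.
\end{proof}

We need one fact from adjunction theory, due to Sommese and Ionescu (see
\cite{So}, \cite{Io}). For completeness we prove it in the next section.

\begin{Proposition}\label{bundle} Let $X$ be a smooth projective $3$-fold
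embedded by a very ample divisor $H$. Assume that $A=K+2H$ is base point
free, with $A^3=0$ and $A^2H>0$. Then there is a $\Proj^1$-bundle
$p:X\to B$ over a smooth surface, whose fibres are lines, such that
$A=p^*A_B$ with $A_B$ ample and base point free.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{gradoOADP}] Assume $g\geq4$. Then
$a\leq\frac14(5g-4)\leq\frac23(2g-2)$ by Lemma \ref{linear}, hence
$b\leq\frac23a$ by Lemma \ref{quadratic}. It follows that
$$(g-1)(g-2)=2a+b\leq\tfrac83\,a\leq\tfrac13(10g-8).$$
This forces $g\leq 5$. For $g=5$ it reads
$12=2a+b\leq\frac83a\leq14$, so $(a,b)=(5,2)$. For $g=4$ it gives
$6=2a+b\leq\frac83a$, so $(a,b)=(3,0)$.

If $(g,a,b)=(5,5,2)$, then $|A|$ maps $X$ onto a non-degenerate $3$-fold of
degree at most $2$ in $\Proj^4$, that is, onto a quadric. This contradicts
the injectivity in Theorem \ref{vanishing} $(iii)$.

If $(g,a,b)=(4,3,0)$, we apply Proposition \ref{bundle}. By Lemma
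\ref{linear} we have $2e(B)=e(X)=14$. Since $\chi(\O_B)=\chi(\O_X)=1$,
Noether's formula gives $K_B^2=5$. A general hyperplane section $S$ maps
birationally onto $B$, so
$$A_B^2=A^2H=3,\qquad K_B\cdot A_B=K_S\cdot A_{|S}=(A-H)AH=-3.$$
Thus $K_B^2\,A_B^2=15>9=(K_B\cdot A_B)^2$, against the Hodge index theorem.
\end{proof}

\begin{remark} The bound depends on smoothness. Singular {\it OADP}
$3$-folds of degree $9$ are constructed in \cite{Ce}.
\end{remark}

\section{A technical result}\label{lemmata}

\begin{proof}[Proof of Proposition \ref{bundle}] The image of the morphism
defined by $|A|$ is a surface. Its Stein factorization gives a morphism
$p:X\to B$ with connected fibres onto a normal surface, and $A=p^*A_B$ with
$A_B$ ample and base point free. A general fibre $\ell$ is a smooth curve
with $\deg K_\ell=K\cdot\ell=-2H\cdot\ell$, hence a line. So a general
hyperplane section $S$ maps birationally onto $B$.

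Let $\Gamma\subset S$ be an irreducible curve contracted by $p$. Then
$\Gamma^2<0$ on $S$, and $K_S\cdot\Gamma=(A-H)\cdot\Gamma=-H\cdot\Gamma<0$.
Thus $\Gamma$ is a line and a $(-1)$-curve. Two such curves are disjoint,
because the intersection form on the contracted curves is negative
definite. By Zariski's main theorem $B$ is the blow-down of these curves,
so $B$ is smooth.

Suppose that $p$ maps an irreducible surface $F$ to a point. There are
finitely many such surfaces, so we may assume that $F\cap S$ is reduced and
irreducible. It is then one of the lines $\Gamma$. Hence $F$ is a plane,
and $F\cdot\Gamma=-1$. On the other hand, the general fibres of $p$ and
their limits are lines which cover $X$. They are numerically equivalent to
$\ell$, so they are contracted by $p$ and have intersection number $0$ with
$F$. One of them passes through a general point of $F$. It lies in the
fibre containing $F$, and therefore in $F$. This is impossible, since all
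the lines of the plane $F$ are numerically equivalent to $\Gamma$.

So $p$ is an equidimensional morphism of smooth varieties, hence flat.
Every fibre has the Hilbert polynomial of a line, and therefore is a line.
Thus $X=\Proj(p_*\O_X(H))$.
\end{proof}

\section{Classification of smooth 3-folds with one apparent double point}
\label{classification}

We can now prove the theorem of Ciliberto, Mella and Russo
\cite[Theorem 7.1]{CMR}.

\begin{Theorem}\label{Th:classification} Let $X\subset\Proj^7$ be an
{\it OADP} $3$-fold of degree $d$. Then one of the following holds:
\begin{itemize}
\item[i)] $d=5$ and $X$ is $S(1^2,3)$ or $S(1,2^2)$ (Example
\ref{scrolls}),
\item[ii)] $d=6$ or $d=7$ and $X$ is an Edge variety (Example
\ref{edgevarieties}),
\item[iii)] $d=8$ and $X$ is a scroll in lines over $\Proj^2$ as in Example
\ref{degree8}.
\end{itemize}
\end{Theorem}

\begin{proof} By Theorem \ref{gradoOADP} we have $d=g+5$ and
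$0\leq g\leq3$. The embedding of $X$ is given by the complete system $|H|$,
by Theorem \ref{vanishing} $(i)$. If $g\geq1$, then $|A|$ is base point
free of dimension $g-1$, by Lemma \ref{curve}.

\medskip
\noindent{\it Case $g=0$.} Here $d=5$, so $X$ is a smooth rational normal
scroll, and we are in case $(i)$.

\medskip
\noindent{\it Case $g=1$.} Here $d=6$ and $A$ is trivial, that is, $K=-2H$.
Lemma \ref{linear} gives $e(X)=8$, whereas $e(\Proj(T_{\Proj^2}))=6$. So
$X\simeq\Proj^1\times\Proj^1\times\Proj^1$, and $H=-\frac12K$ gives the
Segre embedding.

\medskip
\noindent{\it Case $g=2$.} Here $d=7$, and $|A|$ defines a morphism
$\phi:X\to\Proj^1$. A general fibre is smooth of degree $AH^2=2$, and its
canonical class is the restriction of $-2H$. So it contains no plane and is
a quadric surface. Hence $\F=\phi_*\O_X(H)$ is a vector bundle of rank $4$.
By Theorem \ref{vanishing} $(i)$ we have $h^0(\F)=8$ and $h^1(\F)=0$, so
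$\F=\bigoplus_{i=1}^4\O(m_i)$ with $\sum m_i=4$.

Since $H$ is very ample, $X$ embeds in $\Proj(\F)$, and the tautological
class $\eta$ restricts to $H$. Let $f$ be the class of a fibre of
$\Proj(\F)$. Then $X$ has class $2\eta+cf$ with $7=\eta^3\cdot X=8+c$, so
$c=-1$. The section $\sigma_i$ defined by the quotient $\O(m_i)$ satisfies
$\eta\cdot\sigma_i=m_i$ and $X\cdot\sigma_i=2m_i-1$. If $m_i\leq0$, then
$\sigma_i\subset X$ and $H\cdot\sigma_i\leq0$, which is absurd. So all the
$m_i$ equal $1$. Thus $\eta$ embeds $\Proj(\F)$ as the Segre variety
$\Proj^1\times\Proj^3$, and $X$ is a divisor of type $(1,2)$ on it.

\medskip
\noindent{\it Case $g=3$.} Here $d=8$. Lemma \ref{quadratic} gives $2a+b=2$
and $4b\leq a^2$, so $a=1$ and $b=0$. Let $p:X\to B$ be as in Proposition
\ref{bundle}. Since $A_B^2=1$ and $h^0(B,A_B)=3$, the system $|A_B|$ defines
a finite birational morphism onto $\Proj^2$, that is, an isomorphism. So
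$X=\Proj(\F)$, where $\F=p_*\O_X(H)$ is very ample of rank $2$ on
$\Proj^2$. From $A=p^*(K_B+\det\F)$ we get $c_1(\F)=4$, and from
$d=c_1(\F)^2-c_2(\F)$ we get $c_2(\F)=8$.

A general section of $\F$ vanishes on a set $Z$ of $8$ reduced points, and
gives the sequence (\ref{sequence}). The corresponding hyperplane section
$S$ is the blow-up of $\Proj^2$ at $Z$, embedded by the quartics through
$Z$. The strict transform of a line through $m$ points of $Z$ has degree
$4-m>0$, so no $4$ points of $Z$ are collinear. A conic through at least
$7$ points of $Z$ is therefore smooth. Its strict transform has positive
degree, so it is a line $\Gamma\subset S$, with $A\cdot\Gamma=2$ and hence
$K\cdot\Gamma=0$.

It remains to see that a general hyperplane contains no line
$\Gamma\subset X$ with $K\cdot\Gamma=0$. Containing a given line imposes
two conditions on hyperplanes, so it is enough to show that these lines
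form a family of dimension at most one. Their normal bundle has degree
$-2$, so it is not globally generated, and they do not cover $X$. A family
of dimension at least two would then sweep out a surface, which would be a
plane. But the Picard group of $X$ is generated by $H$ and $A$, with
$H^3=8$ and $AH^2=4$. So the degree of every surface in $X$ is divisible by
$4$, and $X$ contains no plane. Thus $X$ is as in Example \ref{degree8}.
\end{proof}

\begin{remark}\label{converse} Formula (\ref{double}) was obtained from
(\ref{chi}) alone, and (\ref{chi}) holds for all the threefolds of
\S\ref{examples}. For $d=5,6,7,8$ their invariants $(g,a,b,e(X))$ are
$$(0,-1,4,6),\qquad(1,0,0,8),\qquad(2,0,0,4),\qquad(3,1,0,6).$$
In each case (\ref{double}) gives $\nu(X)=1$. This recovers the known
converse of Theorem \ref{Th:classification}.
\end{remark}

\end{document}
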